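\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tH}{\widetilde{H}}
\DeclareMathOperator{\lk}{lk}

\title{The sharp vanishing threshold for the integer homology of random neighborhood complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every fixed $k\ge 1$, we determine the sharp threshold for the vanishing of the $k$th integer homology group of the neighborhood complex of $G(n,p)$. Its order is $(\log n/n)^{2/(k+2)}$ for even $k$ and $(\log n/n^2)^{1/(k+2)}$ for odd $k$. We find the constants and the critical window, where the group is free and half its rank has a Poisson limit. For $k\ge 2$ this is also the sharp threshold for $k$-connectivity. The bounds of Kahle (2007) and of Shukla and Yogeshwaran (2018) had order $(\log n/n)^{1/(k+2)}$. We also correct the non-vanishing ranges stated in those papers.
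\end{abstract}

\section{Introduction}

Let $G$ be a graph on a vertex set $V$. A subset of $V$ is a face of the {\it neighborhood complex} $\N(G)$ if its vertices have a common neighbor. Lov\'asz \cite{Lov} proved that $\chi(G)\ge k+3$ whenever $\N(G)$ is $k$-connected. Throughout, $\tH_i$ denotes reduced homology with integer coefficients.

Kahle \cite{Kah} began the study of this complex for the Erd\H{o}s--R\'enyi graph $G(n,p)$. He showed that if $np^{k+2}-(k+2)\log n\to\infty$, then with high probability (w.h.p.) it has a complete $(k+1)$-skeleton and so is $k$-connected. Using a spectral gap bound for the simplicial Laplacian, Shukla and Yogeshwaran lowered the constant for real cohomology.

\begin{thm}\cite[Theorem 1.8]{SY}\label{t:SY}
Let $k\ge1$ and $np^{k+2}=(k+1)\log n+c_n$ with $c_n\to\infty$. Then w.h.p.\ $\tH^i(\N(G(n,p));\mathbb R)=0$ for all $i\le k$.
\end{thm}

They left the sharp threshold as an open problem. We solve it, with integer coefficients. The exponent $1/(k+2)$ is replaced by $2/(k+2)$, and the last obstructions to vanishing are complete bipartite subgraphs that cannot be enlarged.

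Sharp thresholds of this kind are known for the rational cohomology of random clique complexes \cite{Kah2} and for the integer homology of Linial--Meshulam complexes \cite{LP,NP}. Mehta \cite{Meh} has integral vanishing results for random clique complexes, with exponents that do not reach the rational threshold. Our case $k=1$ is related to the theorem of Dubroff and Kahn \cite{DK} on the $\mathbb F_2$-span of the copies of a fixed graph in $G(n,p)$, applied to the $4$-cycle.

Section \ref{s:notation} fixes notation, and Section \ref{s:results} states the results and compares them with \cite{Kah,SY}. Section \ref{s:prel} collects topological and algebraic tools. The proofs are in Section \ref{s:proofs}.

\subsection{Notation}\label{s:notation}

Fix $k\ge1$, and let $G=G(n,p)$ on $V=[n]$, where $p=p(n)$. Put $t=\lceil k/2\rceil$ and $r=\lfloor k/2\rfloor+1$. Thus $r+t=k+1$, with $r=t+1$ for even $k$ and $r=t$ for odd $k$. Define $\mu=\mu_k(n,p)$ and constants $\gamma,\beta,\kappa$ as follows.
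\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|cccc}
 & \mu & \gamma & \beta & \kappa\\ \hline
k\text{ even} & 2np^{(k+2)/2} & \dfrac{k+2}{2} & \dfrac{k+2}{2} & \dfrac{(\gamma/2)^{\beta}}{2(r!)^2}\\
k\text{ odd} & n^2p^{k+2} & \dfrac{(k+1)(k+3)}{2(k+2)} & \dfrac{(k+1)^2}{4(k+2)} & \dfrac{\gamma^{\beta}}{2(r!)^2}
\end{array}
\]
A copy of $K_{r,r}$ in $G$ (not necessarily induced) is {\it isolated} if it lies in no copy of $K_{r+1,t+1}$. Let $Y$ be the number of isolated copies. For $k=1$ these are the edges in no $4$-cycle, and for $k=2$ they are the $4$-cycles in no $K_{3,2}$.

\subsection{The vanishing threshold}\label{s:results}

\begin{thm}\label{t:main}
Let $k\ge1$ and write $\mu=\gamma\log n+\beta\log\log n+c_n$.
\begin{itemize}
\item[(i)] If $c_n\to\infty$, then w.h.p.\ $\tH_i(\N(G))=0$ for all $i\le k$.
\item[(ii)] If $c_n\to c\in\mathbb R$, then w.h.p.\ $\tH_i(\N(G))=0$ for $i<k$ and $\tH_k(\N(G))\cong\bZ^{2Y}$. Moreover, $Y$ converges in distribution to a Poisson variable of mean $\kappa e^{-c}$. In particular,
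\[
\bP\big(\tH_k(\N(G))=0\big)\longrightarrow \exp(-\kappa e^{-c}).
\]
\item[(iii)] If $c_n\to-\infty$ and $pn^{2/(k+1)}\to\infty$, then w.h.p.\ $\tH_k(\N(G))$ has positive rank.
\end{itemize}
\end{thm}

By the universal coefficient theorem, homology and cohomology with any nonzero coefficient group have the same sharp threshold, namely
\[
p=\Big(\frac{(k+2)\log n}{4n}\Big)^{\frac{2}{k+2}}\ \ (k\text{ even}),\qquad
p=\Big(\frac{(k+1)(k+3)\log n}{2(k+2)\,n^2}\Big)^{\frac{1}{k+2}}\ \ (k\text{ odd}).
\]
Parts (i) and (ii) come from the following structure theorem.

\begin{thm}\label{t:structure}
If $\mu\ge(\gamma-o(1))\log n$, then w.h.p.\ $\tH_i(\N(G))=0$ for $i<k$ and $\tH_k(\N(G))\cong\bZ^{2Y}$.
\end{thm}

A separate argument handles the fundamental group.

\begin{prop}\label{p:pi1}
If $np^2\ge c\log n$ for a constant $c>0$, then w.h.p.\ $\N(G)$ is simply connected.
\end{prop}

The Hurewicz theorem now gives the sharp threshold for the hypothesis of Lov\'asz's bound.

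\begin{cor}
Let $k\ge2$. In cases (i), (ii) and (iii) of Theorem \ref{t:main}, the probability that $\N(G)$ is $k$-connected tends to $1$, $\exp(-\kappa e^{-c})$ and $0$, respectively.
\end{cor}

We do not determine the sharp threshold for simple connectivity, or the point at which $\tH_k$ first appears.

\begin{rmk}
Theorem \ref{t:main}(i) contradicts \cite[Proposition 1.9]{SY}, which asserts non-vanishing in degree $k$ for $p=n^\alpha$ with $-\frac2{k+1}<\alpha<-\frac1{k+1}$. For $k\ge2$ it also contradicts \cite[Corollary 2.9]{Kah}. Both assertions rest on \cite[Theorem 2.7]{Kah}. That theorem says that $\N(H)$ retracts onto $S^{m-2}$ if $H$ has a maximal clique $u_1,\dots,u_m$ for which there are no further vertices $v_1,\dots,v_m$ with $v_i\sim u_j$ for all $i\ne j$.

This statement is false. In the Kneser graph of $2$-subsets of $[6]$, each edge lies in exactly one triangle, so the hypothesis holds with $m=3$. Yet the neighborhood complex is simply connected by \cite{Lov}. The proof in \cite{Kah} overlooks the possibility $v_i=u_i$. Theorem \ref{t:main}(iii) shows that the non-vanishing assertion is true for $-\frac{2}{k+1}<\alpha\le-\frac2{k+2}$.
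\end{rmk}

Our proof is not spectral. We hold back $o(n)$ vertices and add them one at a time. Each new vertex cones off the cycles in its neighborhood. We use most of this neighborhood to build a chain contraction, whose existence comes from an induction on the degree. The contraction produces generators of homology with only boundedly many vertices outside that part of the neighborhood. The rest of the neighborhood then captures a definite fraction of the homology.

Killing homology by successive random additions, with Hadamard's inequality to control torsion, goes back to Hoffman, Kahle and Paquette \cite{HKP}. The logarithm of the order is used as a potential in \cite{Meh}, and averaging over chain contractions is familiar from Gromov's work \cite{Gro}.

\section{Preliminaries}\label{s:prel}

Complexes contain the empty face, and chain complexes are augmented. A complex is {\it $d$-acyclic} if $\tH_i=0$ for all $i\le d$. We write $N(A)$ for the set of common neighbors of $A\subset V$, with $N(\emptyset)=V$, and $A+u$ for $A\cup\{u\}$.

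For $L,U\subset V$, let $X(L,U)$ be the complex on the disjoint union of a {\it left} copy of $L$ and a {\it right} copy of $U$ whose faces are the pairs $(A,B)$ with $A\subset L$ and $B\subset U\cap N(A)$. Such a face has {\it type} $(|A|,|B|)$. The complex $X=X(V,V)$ is one of the box complexes of \cite{MZ}. We write oriented faces as $[A,B]$, extend this notation bilinearly, and treat a simplex with a repeated vertex as zero. Then
\[
\partial[A,B]=[\partial A,B]+(-1)^{|A|}[A,\partial B],\qquad \partial(wB)=B-w\partial B .
\]
The {\it columns} of a subcomplex $\Delta\subset X$ are the complexes $\{B:(A,B)\in\Delta\}$, for $(A,\emptyset)\in\Delta$. {\it Rows} are defined symmetrically. Let $\N(L,U)$ be the complex of subsets of $U$ with a common neighbor in $L$. Part (ii) below is the homological form of a known suspension formula; see \cite{Cso}.

\begin{lem}\label{l:rows}
(i) If all columns of $\Delta$, or all rows, are $d$-acyclic, then so is $\Delta$.

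(ii) For nonempty $L,U$ we have $\tH_{i+1}(X(L,U))\cong\tH_i(\N(L,U))$. In particular, $\tH_{i+1}(X)\cong\tH_i(\N(G))$.
\end{lem}
\begin{proof}
(i) Filter by $|A|$. Each successive quotient is a direct sum of chain complexes of columns, shifted up by $|A|$.

(ii) The faces with $B\in\N(L,U)$ form a subcomplex whose rows are nonempty simplices, so it is acyclic. The quotient by it is the chain complex of the simplex on $U$ relative to $\N(L,U)$.
\end{proof}

A system of {\it carriers} for a complex $\Delta$ assigns to each face $\sigma$ of dimension at most $d$ a subcomplex $\Delta_\sigma\ni\sigma$, with $\Delta_\tau\subset\Delta_\sigma$ for $\tau\subset\sigma$. We use the following standard forms of the acyclic carrier lemma.

\begin{lem}\label{l:carrier}
(i) If the carriers are $(d-1)$-acyclic, there is an endomorphism $z$ of $C_d(\Delta)$ that fixes every cycle and sends each $d$-face $\sigma$ to a cycle of $\Delta_\sigma$.

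(ii) If the carriers are $d$-acyclic, then so is $\Delta$.

(iii) There is a constant $C(d)$ with the following property. Suppose that for every set $S$ of at most $C(d)$ vertices there is a vertex $w$ with $\sigma+w\in\Delta$ for all faces $\sigma\subset S$. Then $\Delta$ is $d$-acyclic.
\end{lem}
\begin{proof}
By induction on $\dim\sigma\le d-1$, choose a chain $c(\sigma)$ in $\Delta_\sigma$ with $\partial c(\sigma)=\sigma-c(\partial\sigma)$. For (i), put $z=\mathrm{id}-c\partial$. For (ii), continue one dimension further; each cycle $\zeta$ of dimension at most $d$ then equals $\partial c(\zeta)$. For (iii), define $S_\sigma$ recursively by adding to $S=\sigma\cup\bigcup_{\tau\subsetneq\sigma}S_\tau$ the vertex $w$ provided for $S$. The subcomplexes induced on the $S_\sigma$ are cones, and (ii) applies.
\end{proof}

Let $M$ be a finitely generated abelian group. A {\it size function} $\ell$ on the subquotients of $M$ is either the rank or, when $M$ is finite, the logarithm of the order. Both are additive in short exact sequences.

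\begin{lem}\label{l:gen}
Let $H$ be a random subgroup of $M$. If a fixed subgroup $M'\subset M$ is generated by elements each of which lies in $H$ with probability at least $\theta$, then $\bE\,\ell(H)\ge\theta\,\ell(M')$.
\end{lem}
\begin{proof}
List finitely many such generators $x_1,x_2,\dots$ of $M'$ and put $M_i=\langle x_1,\dots,x_i\rangle$. If $x_i\in H$, then $(H\cap M_i)/(H\cap M_{i-1})\cong M_i/M_{i-1}$. Hence $\ell(H)\ge\sum_{i:\,x_i\in H}\ell(M_i/M_{i-1})$. Take expectations.
\end{proof}

The next bound is standard; compare \cite{HKP}.

\begin{lem}\label{l:torsion}
If $\Delta$ has $f$ faces of dimension $d+1$, the torsion subgroup of $\tH_d(\Delta)$ has order at most $(d+2)^{f/2}$.
\end{lem}
\begin{proof}
This is the torsion subgroup of $\operatorname{coker}\partial_{d+1}$. Its order divides every minor of $\partial_{d+1}$ of size $\operatorname{rank}\partial_{d+1}$. Apply Hadamard's inequality to a nonzero such minor.
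\end{proof}

An event holds {\it with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-C})$ for every $C$. A {\it fixed} set may depend on $n$ but not on $G$. A statement proved w.o.p.\ for every fixed choice of sets holds simultaneously for any $n^{O(1)}$ choices with common error terms: apply it to the worst choice for each $n$ and take a union bound.

A {\it $q$-random} subset contains each element independently with probability $q$. We use Chernoff's bounds \cite[Section 2.1]{JLR} freely. In particular, a binomial variable of mean $m\to\infty$ is at most $o(m)$ with probability at most $e^{-(1-o(1))m}$. Also, a binomial variable of any mean $m$ is at least $j$ with probability at most $m^j$.

\section{Proofs}\label{s:proofs}

\subsection{Local estimates}\label{s:local}

Put
\[
\omega=\lceil\log\log n\rceil,\qquad D=\lceil\sqrt{\log n}\,\rceil,\qquad \eta=\frac1{2k+4},\qquad q=\frac p\omega .
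\]
In Sections \ref{s:local} and \ref{s:induction} we assume that
\begin{equation}\label{e:range}
(\gamma-o(1))\log n\le\mu\le2\log^2n .
\end{equation}
Then $p=n^{-4\eta+o(1)}$, $np^t\ge n^{2\eta-o(1)}$ and $n^{2r}p^{r^2}=n^{\gamma+o(1)}$. For even $k$ we have $np^{t+1}=\mu/2$. For odd $k$ we have $np^t=n^{2\eta+o(1)}$ and $np^{t+1}=n^{-2\eta+o(1)}$.

Partition $V$ into $V_0,W_0,\dots,W_t$ with $|W_a|=\lceil n/\omega\rceil$. Put $L_a=V_0\cup W_0\cup\dots\cup W_a$ for $-1\le a\le t$, so that $L_{-1}=V_0$ and $L_t=V$. A fixed set $L$ is a {\it left set of level $a$} if $|L\triangle L_a|=O(1)$. For $a\ge0$, a fixed set $U$ is a {\it right set of level $a$} if
\[
|U\setminus V_0|=O(1)\quad\text{and}\quad(1-o(1))\,np^{t-a}\le|U|\le n^{1+o(1)}p^{t-a}.
\]
Every set is a right set of level $-1$.

For even $k$, call a $(t+1)$-set $B$ {\it poor} if $|N(B)\cap V_0|<D$. Let $\cR$ be the complex of subsets of $V$ containing no poor set. For a $t$-set $B$, put $\Gamma(B)=\{w\notin B: B+w\text{ is poor}\}$.

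\begin{lem}\label{l:even}
Let $k$ be even and let $U$ be a right set of level $a\ge0$. The following hold w.o.p.

(i) For every $t$-set $B$ and every $u\notin B$, we have $|\Gamma(B)|\le n^\eta$ and $|\Gamma(B)\cap N(u)|<\omega$.

(ii) For every $(t+1)$-set $B$, we have $|N(B)|\le\log^3n$, and fewer than $\omega$ of the $(a+1)$-sets $A\subset N(B)$ satisfy $|N(A)\cap U|<D$.
\end{lem}
\begin{proof}
(i) Expose the edges at $B$. W.o.p.\ $Z=N(B)\cap V_0$ has $(1+o(1))np^t$ vertices. Let $J$ be a set of $j\le\lceil n^\eta\rceil$ vertices outside $B$. If $J\subset\Gamma(B)$, each vertex of $J$ has fewer than $D$ neighbors in $Z\setminus(J+u)$. These $j$ events are independent. Each has probability at most $e^{-(1-o(1))\mu/2}\le n^{-1+o(1)}$, since $\gamma\ge2$. Thus $\bP(|\Gamma(B)|\ge j)\le(n^{o(1)}/j)^j$, and we take $j=\lceil n^\eta\rceil$. Requiring also $J\subset N(u)$ gives $\bP(|\Gamma(B)\cap N(u)|\ge\omega)\le(n^{o(1)}p)^\omega$.

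(ii) Expose the edges at $B$. The bound on $|N(B)|$ holds w.o.p. Fix $\omega$ distinct $(a+1)$-subsets of $N(B)$. Each vertex of $U\setminus(B\cup N(B))$ is, independently, a common neighbor of one of them with probability at least $\omega p^{a+1}-\omega^2p^{a+2}$. The number of such vertices has mean at least $(1-o(1))\omega\mu/2$, so it is less than $\omega D$ with probability at most $e^{-\omega\mu/3}$. There are only $(\log n)^{O(\omega)}$ choices of the subsets.
\end{proof}

For odd $k$, let $\cR$ consist of all subsets of $V$. For a face $(A,B)$ with $|B|=t$, put
\[
E(A,B)=\{w\in (V_0\cap N(A))\setminus B:\ w\text{ has a neighbor in }(V_0\cap N(B))\setminus A\}.
\]
Call a pair of sets $(L,U)$ {\it $a$-thick} if $|E(A,B)\cap U|\ge D/2$ for every face $(A,B)$ of $X(L,U)$ of type $(a,t)$. When $k$ is even or $a=-1$, every pair is $a$-thick by convention.

\begin{lem}\label{l:odd}
Let $k$ be odd, let $U$ be a right set of level $a\ge0$, and let $0\le j\le t$. Put $m=|U|\,np^{j+t+1}$, and suppose that $m/\log n\to\infty$. Then w.o.p.\ $|E(A,B)\cap U|\ge(1-o(1))m$ for every face $(A,B)$ of type $(j,t)$.
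\end{lem}
\begin{proof}
Expose the edges at $B$. W.o.p.\ $Z=(V_0\cap N(B))\setminus A$ has $(1+o(1))np^t$ vertices, and $|Z\cap U|=o(|U|)$. The vertices of $(U\cap V_0)\setminus(A\cup B\cup Z)$ lie in $E(A,B)$ independently, each with probability $p^j(1-(1-p)^{|Z|})\sim np^{j+t+1}$.
\end{proof}

For either parity, put
\[
X'(L,U)=\{(A,B)\in X(L,U):B\in\cR\}.
\]
This complex, and whether $(L,U)$ is $a$-thick, depend only on $G[V_0\cup L\cup U]$.

\subsection{The induction on the degree}\label{s:induction}

We prove the next two propositions together, by induction on $a$.

\begin{prop}\label{p:acyclic}
Let $-1\le a\le t$, and let $L$ and $U$ be a left and a right set of level $a$. W.o.p., if $(L,U)$ is $a$-thick, then $X'(L,U)$ is $(r+a)$-acyclic.
\end{prop}

\begin{prop}\label{p:kill}
Let $0\le a\le t$. Let $L\subset L'$ be left sets of levels $a-1$ and $a$, and let $U$ be a right set of level $a$. Let $U'\subset U$ be determined by $G_0=G[V_0\cup L\cup U]$, with $U'=U$ if $k$ is even. W.o.p., if $|U\setminus U'|\le n^\eta$ and $(L,U')$ is $a$-thick, then the map
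\[
\tH_{r+a}(X'(L,U'))\longrightarrow\tH_{r+a}(X'(L',U'))
\]
induced by inclusion is zero.
\end{prop}

\begin{proof}[Proof of Proposition \ref{p:acyclic}]
Let $a=-1$. W.o.p.\ every $B\in\cR$ with $|B|\le r$ has a common neighbor in $L$. The faces of $X'(L,U)$ with $|B|\le r$ then form an acyclic subcomplex, by Lemma \ref{l:rows}(i). It contains the $(r-1)$-skeleton, so the assertion holds, simultaneously for all $U$.

Now let $a\ge0$ and $d=r+a$. Assume Proposition \ref{p:acyclic} for $a-1$ and Proposition \ref{p:kill} for $a$. If $L^-$ is a left set of level $a-1$, then w.o.p.\ $X'(L^-,U)$ is $(d-1)$-acyclic. For $a=0$ this was just shown. For $a\ge1$, fix $U_0\subset U\cap V_0$ of size $\lceil np^{t-a+1}\log n\rceil$, and give the face $(A,B)$ the carrier $X'(L^-,U_0\cup B)$. W.o.p.\ all the pairs $(L^-,U_0\cup B)$ are $(a-1)$-thick by Lemma \ref{l:odd}. So the carriers are $(d-1)$-acyclic by induction, and Lemma \ref{l:carrier}(ii) applies.

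Next give the face $(A,B)$ of $X'(L,U)$ the carrier $X'((L\cap L_{a-1})\cup A,U)$. These carriers are $(d-1)$-acyclic by the previous paragraph. By Lemma \ref{l:carrier}, $X'(L,U)$ is $(d-1)$-acyclic, and each of its $d$-cycles is a sum of $d$-cycles of carriers. Thickness passes to subsets of $L$, so these cycles bound in $X'(L,U)$ by Proposition \ref{p:kill}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:kill}]
Assume Proposition \ref{p:acyclic} for $a-1$. Put $d=r+a$ and $\Delta=X'(L,U')$. Say that $F\subset U'$ {\it covers} $A\subset L$ if $|N(A)\cap F|\ge D$. Call $F$ an {\it anchor} if
\begin{itemize}
\item[(A1)] $X'(L,F\cup B)$ is $(d-1)$-acyclic for every $B\subset U'$ with $|B|\le d+1$;
\item[(A2)] $F$ covers every $A\subset L$ with $|A|<a$;
\item[(A3)] when $k$ is even, $|\Gamma(B)\cap F|<\omega$ for every $t$-set $B\subset U$.
\end{itemize}
We use two claims, which are proved below.

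\begin{claim}\label{c:anchor}
Let $p'=(1-o(1))p$. W.o.p.\ $G_0$ has the following property: if $|U\setminus U'|\le n^\eta$, then a $p'$-random subset of $U'$ is an anchor with probability $1-o(1)$.
\end{claim}

Fix $G_0$ for which the hypotheses of the proposition hold. Discarding an event of probability smaller than any power of $n$, we may assume Claim \ref{c:anchor} for the two values of $p'$ used below, and Lemma \ref{l:even} as far as it concerns $G_0$. We may also assume that
\begin{equation}\label{e:big}
|N(A)\cap U'|\ge np^t/2\quad\text{for all $a$-sets }A\subset L,
\end{equation}
and, when $k$ is odd, that
\begin{equation}\label{e:small}
|N(A)\cap U|<\omega\quad\text{and}\quad|N(B)\cap L|<\omega
\end{equation}
for all $(a+1)$-sets $A\subset L\cup V_0$ and all $(t+1)$-sets $B\subset U$.

Given a quotient $M$ of $\tH_d(\Delta)$ and a set $S\subset U'$, let $I(S)$ be the image of $\tH_d(X'(L,S))$ in $M$.

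\begin{claim}\label{c:capture}
For every quotient $M$ and every size function $\ell$, a $p$-random subset $F^*$ of $U'$ satisfies
\[
\bE\,\ell(I(F^*))\ge\frac{\omega^2\mu}{n}\,\ell(M).
\]
\end{claim}

The set $(L'\cap W_a)\setminus(L\cup U)$ consists of $n/\omega-O(1)$ vertices $v_1,v_2,\dots$ outside $G_0$. The sets $N(v_i)\cap U'$ are independent and $p$-random. Let $M_i$ be the image of $\tH_d(\Delta)$ in $\tH_d(X'(L\cup\{v_1,\dots,v_i\},U'))$. The left vertex $v_{i+1}$ cones off $X'(L,N(v_{i+1})\cap U')$. So Claim \ref{c:capture} gives, conditionally on the first $i$ neighborhoods,
\[
\bE\,\ell(M_{i+1})\le(1-\omega^2\mu/n)\,\ell(M_i).
\]
Take $\ell$ to be the rank for the first half of the vertices. The expected rank falls to $n^{O(1)}e^{-\omega\mu/3}$, so w.o.p.\ the group becomes finite. The logarithm of its order is then $n^{O(1)}$ by Lemma \ref{l:torsion}. Take $\ell$ to be the logarithm of the order for the second half. The same estimate shows that w.o.p.\ the group becomes trivial.
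\end{proof}

\begin{proof}[Proof of Claim \ref{c:anchor}]
Take $F$ to be $p'$-random in $U$, independently of $G_0$. This suffices, because $F\subset U'$ with probability $1-O(pn^\eta)=1-o(1)$. By Lemma \ref{l:even}(i), condition (A3) fails with probability at most $n^t(n^\eta p')^\omega=o(1)$. If $a=0$, then (A2) is empty, and (A1) holds for all $F$ by the case $a=-1$ of Proposition \ref{p:acyclic}.

Let $a\ge1$. With probability $1-o(1)$ we have $|F|\sim p|U|$, so that $F$ is a right set of level $a-1$. For each fixed such $F$, w.o.p.\ (A2) holds and the implication in Proposition \ref{p:acyclic} holds for all pairs $(L,F\cup B)$ with $|B|\le d+1$. By Markov's inequality, w.o.p.\ $G_0$ is such that these statements hold with probability $1-o(1)$ over $F$.

It remains to check that these pairs are $(a-1)$-thick when $k$ is odd. W.o.p.\ $X(L,U)$ has at most $n^t(2np^t)^{t-1}=n^{\gamma-2\eta+o(1)}$ faces $(A',B')$ of type $(a-1,t)$. By Lemma \ref{l:odd}, w.o.p.\ each satisfies $|E(A',B')\cap U|\ge(1-o(1))\mu/p$. Hence $|E(A',B')\cap F|<D$ has probability at most $e^{-(1-o(1))\mu}\le n^{-\gamma+o(1)}$. A union bound finishes the proof.
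\end{proof}

\begin{proof}[Proof of Claim \ref{c:capture}]
Write $F^*=F_0\cup S_0\cup S_1\cup S_2$, where the four sets are independent, each $S_i$ is $q$-random, and $F_0$ is $p'$-random with $1-p=(1-p')(1-q)^3$. Put $F=F_0\cup S_0$. Both $F_0$ and $F$ are anchors with probability $1-o(1)$. For $S\subset U'$ define
\[
J(S)=\sum_{B\subset U',\ |B|\le t}I(S\cup B).
\]
By Lemma \ref{l:gen}, for each fixed $S$,
\begin{equation}\label{e:last}
\bE\,\ell(I(S\cup S_2))\ge q^t\,\ell(J(S)).
\end{equation}

\medskip\noindent{\it Generators from an anchor.}
Suppose that $F$ is an anchor. The faces $(A,B)\in\Delta$ with $A$ covered by $F$ form a family $P$ closed under taking subfaces. Give $(A,B)$ the carrier $P\cap X'(L,F\cup B)$ if $(A,B)\in P$, and the carrier $X'(L,F\cup B)$ otherwise.

Carriers of the second kind are $(d-1)$-acyclic by (A1). Those of the first kind are $d$-acyclic. Indeed, each of their columns is the restriction of $\cR$ to a set with at least $D$ vertices in $F$. For odd $k$ it is a simplex, and for even $k$ Lemma \ref{l:carrier}(iii) applies to it by (A3).

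Let $z$ be given by Lemma \ref{l:carrier}(i), and let $g(A,B)\in M$ be the class of $z[A,B]$. The homomorphism $g:C_d(\Delta)\to M$ sends each cycle to its class. So $g$ is onto, and
\begin{equation}\label{e:g}
g\circ\partial=0,\qquad g(A,B)\in I(F\cup B),\qquad g(A,B)=0\ \text{ if $F$ covers $A$}.
\end{equation}
If $|A|=a$ and $(A,B+w)$ is a face of $\Delta$, then applying $g$ to $\partial[A,wB]$ and using (A2) gives
\begin{equation}\label{e:move}
g(A,B)=g(A,w\partial B).
\end{equation}

\medskip\noindent{\it Even $k$.}
Here the $d$-faces have $|A|+|B|=a+t+2$. Call a $(t+1)$-set $B\subset U$ {\it clean} if $F$ covers every $a$-subset of $N(B)\cap L$. Put
\[
M'=J(F)+\sum_{B\text{ clean}}I(F\cup B).
\]
We first show that $\bE\,\ell(M')\ge(1-o(1))\ell(M)$. Condition on an anchor $F_0$, and let $g_0$ be its homomorphism. By \eqref{e:big}, $S_0$ fails to cover a given $a$-set with probability at most $e^{-\mu/(32\omega)}$. Since $|N(B)\cap L|\le\log^3n$, each given $(t+1)$-set $B$ is clean with probability $1-o(1)$.

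Consider a generator $g_0(A,B)$. If $|B|\le t$, it lies in $J(F)$. If $|B|=t+1$, it lies in $M'$ whenever $B$ is clean. If $|B|>t+2$, it is zero by (A2). If $|B|=t+2$, then $|A|=a$. By \eqref{e:big} and Lemma \ref{l:even}(i), at least $np^t/3$ vertices $w\in (N(A)\cap U)\setminus B$ satisfy $B+w\in\cR$. With probability $1-o(1)$, one of them lies in $S_0$ and all $(t+1)$-subsets of $B$ are clean. In that case $g_0(A,B)\in M'$ by \eqref{e:move}. Lemma \ref{l:gen} now gives the asserted bound.

Next condition on an anchor $F$, with homomorphism $g$. Call a face $(A,B)\in\Delta$ of type $(a+1,t+1)$ {\it regular} if $F$ covers all $a$-subsets of $A$ and $|N(A)\cap U|\ge D$. Let $M''$ be generated by $J(F)$ and the elements $g(A,B)$ with $(A,B)$ regular. We show that $M'\subset M''$. It suffices to prove $g(A,B')\in M''$ for each clean $B$ and each $d$-face $(A,B')$ of $X'(L,F\cup B)$.

If $B\not\subset B'$, then $g(A,B')\in J(F)$. If $B\subsetneq B'$, then $|A|\le a$, so $A$ is covered and $g(A,B')=0$. Suppose that $B'=B$ and that $(A,B)$ is not regular. Then $|N(A)\cap U|<D$. Since $B$ is not poor, Lemma \ref{l:even}(ii) provides $u\in N(B)\cap L$ lying in no $(a+1)$-subset of $N(B)\cap L$ with fewer than $D$ common neighbors in $U$. Applying $g$ to $\partial[uA,B]$ gives $g(A,B)\equiv g(u\partial A,B)$ modulo $J(F)$. All faces on the right are regular. Thus $M'\subset M''$.

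Let $(A,B)$ be regular. By Lemma \ref{l:even}(i), applied with a vertex of $A$, at least $D/2$ vertices $w\in (N(A)\cap U)\setminus B$ satisfy $B+w\in\cR$. For each of them $g(\partial A,wB)=0$, so $g(A,B)=g(A,w\partial B)\in J(F+w)$. Hence $g(A,B)\in J(F\cup S_1)$ with probability at least $Dq/4$. By Lemma \ref{l:gen} and \eqref{e:last}, the conditional expectation of $\ell(I(F^*))$ is at least $\frac14Dq^{t+1}\ell(M')$. Averaging over $F$,
\[
\bE\,\ell(I(F^*))\ge(1-o(1))\,\tfrac14Dq^{t+1}\ell(M)=(1-o(1))\frac{D\mu}{8\,\omega^{t+1}n}\,\ell(M).
\]
This is enough, since $D$ exceeds every fixed power of $\omega$.

\medskip\noindent{\it Odd $k$.}
Here the $d$-faces have $|A|+|B|=a+t+1$. Condition on an anchor $F$, and put $\rho=\omega^{t+4}np^t$. We first show that every subgroup $H$ with $J(F)\subset H\subset M$ satisfies
\begin{equation}\label{e:redundant}
\sum_{B\subset U',\ |B|=t+1}\ell\big((I(F\cup B)+H)/H\big)\ \ge\ \rho\,\ell(M/H).
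\end{equation}

For each $a$-set $A\subset L$, choose $w_A\in N(A)\cap U'$ uniformly at random. For a face $(A,B)\in\Delta$ of type $(a,t)$, put $h(A,B)=g(A,w_AB)$. By \eqref{e:move}, $g(A,B')=h(A,\partial B')$ for faces of type $(a,t+1)$. Together with \eqref{e:g}, this shows that the elements $h(A,B)$ generate $M/H$. For a face $(A^+,B^+)$ of type $(a+1,t+1)$, applying $g$ to its boundary gives
\begin{equation}\label{e:relation}
h(\partial A^+,\partial B^+)\in J(F)\subset H .
\end{equation}

By thickness and \eqref{e:small}, each face $(A,B)$ of type $(a,t)$ lies in at least $D/(3\omega)$ faces $(A+u_i,B+w_i)$ of $\Delta$ of type $(a+1,t+1)$, with the $u_i$ distinct and the $w_i$ distinct. For each $i$, relation \eqref{e:relation} expresses $h(A,B)$ modulo $H$ through fewer than $(t+1)^2$ other faces. These contain the left vertex $u_i$ or the right vertex $w_i$, so different indices $i$ use disjoint sets of faces.

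Mark each face of type $(a,t)$ independently with probability $\delta=\omega^{-2t-5}$. As $\delta^{(t+1)^2}D/\omega\to\infty$, each $h(A,B)$ lies modulo $H$ in the span of the marked generators with probability at least $1/2$. Let $\cB$ be the family of sets $B+w_A$ with $(A,B)$ marked and $w_A\notin B$. Lemma \ref{l:gen}, applied in $M/H$ for each choice of the $w_A$, gives
\[
\bE\sum_{B\in\cB}\ell\big((I(F\cup B)+H)/H\big)\ge\tfrac12\,\ell(M/H).
\]
By \eqref{e:big} and \eqref{e:small}, a given $(t+1)$-set belongs to $\cB$ with probability at most $2(t+1)\omega^t\delta/(np^t)\le1/(2\rho)$. This proves \eqref{e:redundant}.

For a $(t+1)$-set $B$, let $\ell_B(S)$ be the size of the image of $I(F\cup B)$ in $M/J(F\cup S)$. It decreases as $S$ grows. If $B$ and $B'$ are distinct $(t+1)$-subsets of $S_1$, then $I(F\cup B')\subset J(F\cup(S_1\setminus B))$. Adding the subgroups $I(F\cup B)$ one at a time, we obtain
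\[
\ell(I(F\cup S_1))\ge\sum_{B\subset S_1,\ |B|=t+1}\ell_B(S_1\setminus B).
\]
The event $B\subset S_1$ is independent of $S_1\setminus B$. Writing $x=\bE\,\ell(J(F\cup S_1))$ and using \eqref{e:redundant}, we get
\[
\bE\,\ell(I(F^*))\ge q^{t+1}\,\bE\sum_B\ell_B(S_1)\ge\rho q^{t+1}(\ell(M)-x).
\]
Also, \eqref{e:last} and $\rho q\le1$ give $\bE\,\ell(I(F^*))\ge\rho q^{t+1}x$. The average of the two bounds is $\frac12\rho q^{t+1}\ell(M)=\frac{\omega^3\mu}{2n}\ell(M)$. Since $F$ is an anchor with probability $1-o(1)$, the claim follows.
\end{proof}

\subsection{Above the threshold}

We now drop assumption \eqref{e:range}. Put $\mu_0(n,p)=2np$.

\begin{prop}\label{p:dense}
Let $j\ge0$ and $\mu_j(n,p)\ge\log^2n$. If the fixed sets $L$ and $U$ omit $O(1)$ vertices, then w.o.p.\ $X(L,U)$ is $(j+1)$-acyclic.
\end{prop}
\begin{proof}
For $j=0$, split $L\cap U$ into halves. W.o.p.\ the bipartite graph between them is connected and every vertex has neighbors in both. Then $\N(L,U)$ is connected, and Lemma \ref{l:rows}(ii) applies.

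For $j\ge1$ we use the preceding sections with $k=j$. First suppose only that $\mu\sim\log^2n$. W.o.p.\ there are no poor sets for even $k$, and the pairs $(L,(U\cap V_0)\cup B)$ with $|B|\le k+2$ are $t$-thick for odd $k$, by Lemma \ref{l:odd}. So the carriers $X(L,(U\cap V_0)\cup B)$ are $(k+1)$-acyclic by Proposition \ref{p:acyclic}, and hence so is $X(L,U)$.

In general, if $p\ge n^{-1/(k+3)}$, then w.o.p.\ $\N(L,U)$ has a complete $(k+1)$-skeleton and we are done. Otherwise let $m\ge3$ be least with $\mu_k(m,p)\ge\log^2m$. Then $\frac12n^{1/(k+3)}\le m\le n$ and $\mu_k(m,p)\sim\log^2m$. Fix $S\subset L\cap U$ of size $m-O(1)$, and use the carriers $X(S\cup A,S\cup B)$. They are w.o.p.\ $(k+1)$-acyclic, by the previous case applied to $G[S\cup A\cup B]$.
\end{proof}

\subsection{Isolated copies}\label{s:isolated}

Put
\[
\Lambda=\frac{n^{2r}p^{r^2}}{2(r!)^2}\,e^{-\mu}=\kappa\Big(\frac{\mu}{\gamma\log n}\Big)^{\beta}e^{-c_n}.
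\]

\begin{lem}\label{l:moments}
If $p=n^{-4\eta+o(1)}$, then $\bE\,Y(Y-1)\cdots(Y-j+1)\sim\Lambda^j$ for every fixed $j\ge1$.
\end{lem}
\begin{proof}
Condition on the presence of $j$ distinct copies of $K_{r,r}$, with union $H$ and vertex set $S$. For even $k$ we may assume that their $2j$ sides are distinct, since two copies sharing a side are not isolated. We show that with probability $(1+o(1))e^{-j\mu}$, none of the copies extends to a $K_{r+1,t+1}$ by vertices outside $S$.

For even $k$ this probability is $(1-2jp^r+O(p^{r+1}))^{n-|S|}\sim e^{-j\mu}$. For odd $k$, expose the edges leaving $S$. With probability $1-\exp(-n^{\Omega(1)})$, each side has $(1+O(n^{-\eta/2}))np^t$ common neighbors outside $S$, and two distinct sides share at most $n^\eta$ of them. We then need $(1+O(n^{-\eta/2}))j(np^t)^2$ specified pairs to be non-edges. Since $\mu=n^{o(1)}$, the estimate follows.

Independently, $G[S]=H$ with probability $1-o(1)$. Hence tuples of disjoint copies contribute $(1+o(1))\Lambda^j$. For integers $0\le x,y\le r$, not both zero, we have $n^{x+y}p^{xy}\ge n^{1-o(1)}$, because $4\eta r\le1$. Adding the copies one at a time, we see that if they are not pairwise disjoint, then
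\begin{equation}\label{e:overlap}
n^{v(H)}p^{e(H)}\le(n^{2r}p^{r^2})^j\,n^{-1+o(1)}.
\end{equation}
So the other tuples contribute $o(\Lambda^j)$.
\end{proof}

Each copy of $K_{r,r}$ gives two faces $(A,B)$ and $(B,A)$ of $X$. We call them isolated if the copy is. The link of $\tau=(A,B)$ is $\lk\tau=X(N(B)\setminus A,N(A)\setminus B)$. Write a $(k+1)$-cycle as $\zeta=\tau*\zeta_\tau+\zeta'$, where no face of $\zeta'$ contains $\tau$. Then $\zeta\mapsto\zeta_\tau$ induces a homomorphism
\[
\phi_\tau:\tH_{k+1}(X)\longrightarrow\tH_{k+1-2r}(\lk\tau).
\]
For even $k$ the degree on the right is $-1$, and $\tau$ is isolated exactly when its link has no vertex. For odd $k$ the degree is $0$. In all our applications the link then has both left and right vertices, so it is disconnected exactly when $\tau$ is isolated. In both cases the target is $\bZ$ if $\tau$ is isolated and $0$ otherwise.

Fix $V_*\subset V_0$ of size $\lceil n^{1-\eta}\rceil$. For $\sigma=(A,B)$, put $X_\sigma=X(V_*\cup A,V_*\cup B)$.

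\begin{lem}\label{l:cycle}
If $p=n^{-4\eta+o(1)}$, the following hold w.o.p.

(i) $X_\sigma$ is $k$-acyclic for every face $\sigma$ of dimension at most $k+1$.

(ii) For each isolated face $\tau$ disjoint from $V_*$, some $(k+1)$-cycle of $X_\tau$ is sent by $\phi_\tau$ to a generator.
\end{lem}
\begin{proof}
Since $|V_*|^2p^{k+1}=n^{2\eta+o(1)}$, part (i) is Proposition \ref{p:dense} with $j=k-1$, applied to $G[V_*\cup A\cup B]$.

For (ii), choose a cycle $\xi$ of $\lk\tau$ that represents a generator and has its vertices in $V_*$. For even $k$, take the empty face. For odd $k$, take the difference of a left and a right vertex; w.o.p.\ every $t$-set has a common neighbor in $V_*$. The faces of $X_\tau$ not containing $\tau$ form a complex with carriers $X_\sigma$, which is $k$-acyclic by (i). It contains $\partial(\tau*\xi)=\partial\tau*\xi$. Subtract from $\tau*\xi$ a filling of this cycle in that complex.
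\end{proof}

Call a face $(A,B)$ of type $(r,r)$ {\it thin} if $A$ and $B$ are both poor (for even $k$), or if $|E(A,B)|<D$ (for odd $k$). Isolated faces are thin. Let $T\subset V$ be the set of vertices of thin faces.

\begin{lem}\label{l:thin}
Under \eqref{e:range}, the following hold w.h.p.

(i) $T\cap V_*=\emptyset$, and no face of dimension at most $k+2$ contains two thin faces.

(ii) If $k$ is odd, then $|T|\le n^\eta$, distinct thin faces have disjoint right parts, and every vertex has $O(1)$ neighbors in $T$.
\end{lem}
\begin{proof}
Condition on the edges inside a bounded set $S$. For $A\subset S$, let $N^*(A)$ be the set of vertices of $V_0\setminus S$ whose neighborhood in $S$ is exactly $A$. These sets are disjoint.

Let $k$ be even. For $j$ distinct $r$-subsets of $S$, the total size of their sets $N^*$ is binomial with mean $(1+o(1))j\mu/2$. So they are all poor with probability at most $n^{-j\gamma/2+o(1)}$. The expected number of thin faces meeting $V_*$ is therefore at most $n^{-\eta+o(1)}$. A face of dimension at most $k+2$ containing two thin faces has type $(r,r+1)$ or $(r+1,r)$, and contains three poor sets. The expected number of such faces is at most $n^{\gamma-3\gamma/2+o(1)}$.

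Let $k$ be odd. W.o.p.\ $|N^*(A)|\sim np^t$ for all $t$-sets $A\subset S$. Given these sets, the number of vertices of $N^*(A)$ with a neighbor in $N^*(B)$ is binomial with mean $(1+o(1))\mu$, and it is at most $|E(A,B)|$. For faces $(A,B)$ coming from distinct copies, these numbers depend on disjoint sets of edges. Call a copy thin if one of its two faces is thin. Then $j$ distinct copies in $S$ are all thin with probability at most $n^{-j\gamma+o(1)}$. With \eqref{e:overlap}, this bounds the expected numbers of
\begin{itemize}
\item thin copies by $n^{o(1)}$, and thin copies meeting $V_*$ by $n^{-\eta+o(1)}$;
\item pairs of thin copies that meet or are joined by an edge by $n^{o(1)}(n^{-1}+p)$;
\item vertices joined to $k+2$ disjoint thin copies not containing them by $n^{1+o(1)}p^{k+2}=o(1)$.
\end{itemize}
No face contains both $(A,B)$ and $(B,A)$, so all the assertions follow.
\end{proof}

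\subsection{Proofs of the results in Section \ref{s:results}}

\begin{proof}[Proof of Theorem \ref{t:structure}]
Passing to subsequences, we may assume either $\mu\ge\log^2n$ or \eqref{e:range}. In the first case $X$ is $(k+1)$-acyclic by Proposition \ref{p:dense}. Moreover, w.o.p.\ $Y=0$. For even $k$, every $r$-set has more than $r$ common neighbors. For odd $k$, each side of a copy has at least $np^t/2$ further common neighbors, and these two sets are joined by no edge with probability at most $e^{-\mu/20}$.

Assume \eqref{e:range}. Proposition \ref{p:dense} with $j=k-1$ gives the vanishing for $i<k$. By Lemma \ref{l:rows}(ii), it remains to show that
\[
\Phi=(\phi_\tau)_{\tau\text{ isolated}}:\tH_{k+1}(X)\longrightarrow\bZ^{2Y}
\]
is an isomorphism. As $T\cap V_*=\emptyset$, an isolated face $\tau$ is the only isolated face in $X_\tau$. So $\Phi$ is onto by Lemma \ref{l:cycle}(ii).

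Let $\zeta$ be a cycle with $\Phi(\zeta)=0$. For each thin $\tau$, isolated or not, we have $\zeta_\tau=\partial\xi$ for a chain $\xi$ of $\lk\tau$. Adding $\pm\partial(\tau*\xi)$ to $\zeta$ removes all faces containing $\tau$. By Lemma \ref{l:thin}(i), this does not affect faces containing another thin face. Thus we may assume that no face of $\zeta$ contains a thin face. We show that $\zeta$ bounds.

\medskip\noindent{\it Even $k$.}
Put $X'=X'(V,V)$ and $P=\{(A,B)\in X:|A|\le t\}$. A face $(A,B)$ of $\zeta$ outside $X'\cup P$ has type $(r,r)$ with $B$ poor, and so $A$ is not poor. By Lemma \ref{l:even}(i), some $w\in N(A)\setminus B$ lies in no $\Gamma(B')$ with $B'$ a $t$-subset of $B$. Adding a multiple of $\partial[A,wB]$ replaces $[A,B]$ by faces of $X'\cup P$. So we may assume that $\zeta$ lies in $X'\cup P$.

The complex $X'$ is $(k+1)$-acyclic, by Proposition \ref{p:acyclic} with $a=t$ applied to the carriers $X'(V,V_0\cup B)$. The columns of $P$ are simplices with at least $np^t/2$ vertices. The columns of $X'\cap P$ are the restrictions of $\cR$ to these simplices. They are $(k+1)$-acyclic by Lemmas \ref{l:even}(i) and \ref{l:carrier}(iii). Hence $P$ and $X'\cap P$ are $(k+1)$-acyclic, and $\zeta$ bounds by the Mayer--Vietoris sequence.

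\medskip\noindent{\it Odd $k$.}
For sets $A,B,T_1$ of size at most $k+2$, put $L=(L_{t-1}\cup A)\setminus T_1$ and $U=V_0\cup B$. Obtain $U'$ from $U$ by deleting every vertex outside $B$ that lies in the right part of a thin face of $X(L,U)$. This set is determined by $G[V_0\cup L\cup U]$. So w.o.p.\ Proposition \ref{p:kill}, with $a=t$ and $L'=V$, holds for all choices of $A,B,T_1$ at once.

Apply Lemma \ref{l:carrier}(i) with the carriers $X_\sigma$. It expresses $\zeta$ as a combination of cycles $z(\sigma)$ of $X_\sigma$, where $\sigma=(A,B)$ runs over the faces of $\zeta$. For such a face, let $T_1$ consist of the vertices outside $A$ in the left parts of thin faces whose right parts lie in $B$. By Lemma \ref{l:thin}, $|T_1|\le|B|$, $|U\setminus U'|\le n^\eta$ and $X_\sigma\subset X(L,U')$.

A thin face of $X(L,U')$ would have its right part in $B$, and hence its left part in $A$. Since $\sigma$ contains no thin face, there is none. Every vertex has $O(1)$ neighbors in $T\supset U\setminus U'$, so each face $(A',B')$ of type $(t,t)$ in $X(L,U')$ has $|E(A',B')\cap U'|\ge D-O(1)$. Thus $(L,U')$ is $t$-thick, and $z(\sigma)$ bounds in $X$. Hence so does $\zeta$.
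\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We pass to subsequences as needed. In case (i), either $\mu\ge\log^2n$ and Proposition \ref{p:dense} applies, or $\bE Y\sim\Lambda\to0$ and Theorem \ref{t:structure} applies. In case (ii), $\Lambda\to\kappa e^{-c}$. Lemma \ref{l:moments} and the method of moments give the Poisson limit, and Theorem \ref{t:structure} gives the rest.

For (iii), it suffices to find an isolated face $\tau$ with $\phi_\tau\ne0$. Suppose first that $\mu$ is bounded away from $0$. Then $p=n^{-4\eta+o(1)}$ and $\Lambda\to\infty$. By Lemma \ref{l:moments} and Chebyshev's inequality, w.h.p.\ $Y\ge\Lambda/2$. By symmetry, the expected number of isolated copies meeting $V_*$ is $O(n^{-\eta}\Lambda)$. So w.h.p.\ some isolated copy avoids $V_*$, and Lemma \ref{l:cycle}(ii) applies.

Suppose now that $\mu\to0$. In each $(k+2)$-set, fix two disjoint $r$-subsets $A$ and $B$. Given that the set is a clique, $\tau=(A,B)$ fails to be isolated with probability at most $\mu+2np^{t+1}=o(1)$. Since $pn^{2/(k+1)}\to\infty$, the number of $(k+2)$-cliques is w.h.p.\ asymptotic to its mean, which tends to infinity \cite[Chapter 3]{JLR}. Hence w.h.p.\ $\tau$ is isolated for some clique $Q$. The complex $X(Q,Q)$ is the boundary of a $(k+2)$-dimensional cross-polytope, and $\phi_\tau$ sends its fundamental cycle to a generator.
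\end{proof}

\begin{proof}[Proof of Proposition \ref{p:pi1}]
We may assume $p\le n^{-1/4}$, since otherwise w.h.p.\ the $2$-skeleton is complete. Split $V$ into nearly equal parts $V_1,V_2,V_3$ and fix $v\in V_3$. Put
\[
m=np/3,\qquad F=N(v)\cap V_1,\qquad Q=\{u\in V_2:|N(u)\cap F|\ge D\}.
\]
Note that $mp\ge\frac c3\log n$. We show that w.o.p.
\begin{itemize}
\item[(a)] for each $x\notin F$, the set $N(x)\cap Q$ lies in one component of the bipartite graph between $N(x)\cap V_2$ and $F$;
\item[(b)] for all $u,x,x'\in V$, some $x''\in N(u)$ has a neighbor in $N(x)\cap Q$ and a neighbor in $N(x')\cap Q$.
\end{itemize}

For (a), expose the edges at $v$ and $x$. W.o.p.\ both sides have $(1+o(1))m$ vertices. Counting spanning trees, for $D\le j\le m/3$ the expected number of components with $j$ vertices is at most $p^{-1}(3emp\,e^{-mp/2})^j$. So w.o.p.\ there are none. Also, w.o.p.\ any two sets of at least $m/6$ vertices on opposite sides are joined by an edge. A component with more than $m/3$ vertices then misses fewer than $m/6$ vertices on each side, so it is unique. It contains every vertex of degree at least $D$.

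For (b), expose $G[V_1\cup V_2\cup\{v,u,x,x'\}]$. Given $F$ with $|F|\sim m$, each vertex of $V_2\setminus\{x\}$ lies in $N(x)\cap Q$ independently with probability $(1-o(1))p$. So w.o.p.\ $N(x)\cap Q$ and $N(x')\cap Q$ each have at least $m/2$ vertices. Each unexposed vertex of $V_3$ then serves as $x''$ independently with probability $(1-o(1))p$, and (b) follows.

Choose a base point in the simplex $F$ of $\N(G)$. For $x\in F$, let $\pi_x$ be a path from it to $x$ inside $F$. For $x\notin F$, choose $u\in N(x)\cap Q$ and $w\in N(u)\cap F$, and let $\pi_x$ be $\pi_w$ followed by the edge $wx$. By (a), any two choices of $w$ are joined by a path in $F$ each of whose edges spans a triangle with $x$. So the homotopy class of $\pi_x$ is independent of the choices.

Call an edge $xx'$ of $\N(G)$ {\it consistent} if $\pi_x$ followed by $xx'$ is homotopic to $\pi_{x'}$. If $x$ and $x'$ have a common neighbor in $Q$, we can use the same $w$ for both, so $xx'$ is consistent. For an arbitrary edge $xx'$ with common neighbor $u$, (b) gives a face $\{x,x',x''\}$ in which $xx''$ and $x''x'$ are consistent. Thus every edge is consistent, and $\N(G)$ is simply connected.
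\end{proof}

\end{document}
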